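# Cube root asymptotics by one-sided chaining: a short proof and a correction of the Seo–Otsu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Seo and Otsu's limit theorem for local M-estimators with discontinuous criteria. It uses no empirical process theorem and no central limit theorem for dependent data. The idea is to chain along decreasing upper envelopes. The links then have one sign, and the usual truncation argument is unnecessary.

We obtain the theorem exactly as printed for all criteria of jump type, and for arbitrary criteria when the data are finitely dependent. Outside these cases the printed statement can fail. We prove it there under two further conditions, and show by counterexamples that neither can be dropped.

## 1. Introduction

### 1.1 The theorem of Seo and Otsu

Let $(z_t)_{t\in\mathbb Z}$ be strictly stationary with marginal $P$, and write $\mathbb P_nf=n^{-1}\sum_{t=1}^nf(z_t)$. The mixing coefficient $\beta_m$ is the total variation distance between the joint law of $(z_t)_{t\le0}$ and $(z_t)_{t\ge m}$ and the product of their laws. The data are *finitely dependent* if $\beta_m=0$ for some $m$.

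Let $f_{n,\theta}$, $\theta\in\Theta\subseteq\mathbb R^d$, be criterion functions and let $\theta_0\in\operatorname{int}\Theta$. Let $h=h_n>0$ and $r=r_n=(nh)^{1/3}\to\infty$. Throughout, $n$ is large and $C$ is a constant that may change from line to line. As in [SO], suprema are taken to be measurable. The standing assumptions are as follows.

**(A1)** The functions $hf_{n,\theta}$ are uniformly bounded, and for a negative definite matrix $V$,
$$P(f_{n,\theta}-f_{n,\theta_0})=\tfrac12(\theta-\theta_0)^\top V(\theta-\theta_0)+o(|\theta-\theta_0|^2)+o(r^{-2}).$$
That is, for each $\eta>0$ the remainder is at most $\eta(|\theta-\theta_0|^2+r^{-2})$ in absolute value, on some fixed neighbourhood of $\theta_0$, for all large $n$.

**(A2)** For all $\theta'$ near $\theta_0$ and all small $\varepsilon>0$,
$$P\sup_{|\theta-\theta'|<\varepsilon}h|f_{n,\theta}-f_{n,\theta'}|^2\le C\varepsilon .$$

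**(A3)** $\hat\theta\to\theta_0$ in probability, and $\mathbb P_nf_{n,\hat\theta}\ge\sup_\theta\mathbb P_nf_{n,\theta}-o_p(r^{-2})$.

**(A4)** With $g_{n,s}=n^{1/6}h^{2/3}(f_{n,\theta_0+s/r}-f_{n,\theta_0})$, the following limit exists for all $s,s'$:
$$H(s,s')=\lim_n\sum_{|t|\le n}\operatorname{Cov}\big(g_{n,s}(z_0),g_{n,s'}(z_t)\big).$$

Let $Z$ be a continuous Gaussian process with mean $s^\top Vs/2$ and covariance $H$. Theorem 1 of [SO] asserts that
$$r(\hat\theta-\theta_0)\xrightarrow{d}\operatorname*{argmax}_{s\in\mathbb R^d}Z(s).\tag{1}$$
This statement presupposes (A4) and that the maximizer is almost surely unique, and we read (1) in the same way. Its hypotheses are (A1)–(A3) and the following three.

**(M)** $Pf_{n,\theta}$ is twice continuously differentiable at $\theta_0$, its limit is uniquely maximized at $\theta_0$, and $|\theta-\theta'|\le Ch^{1/2}\|f_{n,\theta}-f_{n,\theta'}\|_2$ near $\theta_0$.

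**(D)** $\beta_m=O(\rho^m)$ for some $\rho<1$.

**(L)** For each $s$, $\sup_n\int_0^1\beta^{-1}(u)Q_{n,s}(u)^2\,du<\infty$. Here $\beta^{-1}(u)=\min\{m\ge1:\beta_m\le u\}$, and $Q_{n,s}$ is the inverse of the tail function of $|g_{n,s}-Pg_{n,s}|$.

Together, (A1), (A2) and (M) form Assumption M of [SO].

### 1.2 Results

We replace (M), (D) and (L) by two conditions. Both are automatic for finitely dependent data.

**(Var)** For $\theta,\theta'$ near $\theta_0$ and $1\le m\le n$,
$$h\operatorname{Var}\sum_{t=1}^m(f_{n,\theta}-f_{n,\theta'})(z_t)\le Cm|\theta-\theta'|.$$

**(Mix)** There are integers $q=q_n\ge1$ with $n\sum_{m\ge q}\beta_m\to0$ and $\tau_n:=q\log^2(2q)/r\to0$.

**Theorem 1.** *Assume (A1)–(A4), (Var) and (Mix). Then the continuous process $Z$ exists, and for every closed $F\subseteq\mathbb R^d$,*
$$\limsup_n\Pr\{r(\hat\theta-\theta_0)\in F\}\le\Pr\{F\text{ contains a global maximizer of }Z\}.\tag{2}$$
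*In particular $Z$ almost surely has a maximizer, and (1) holds when it is unique.*

Uniqueness holds, for example, if $\operatorname{Var}(Z(s)-Z(s'))>0$ whenever $s\ne s'$ [KP, Lemma 2.6].

Say that the criterion is of *jump type* if, for some $s$, $g_{n,s}\to0$ in probability but not in $L_2(P)$. This is the behaviour of the indicator criteria, such as maximum score, for which the theorem was designed. For them $g_{n,s}$ vanishes outside an event whose probability tends to zero, while its variance stays away from zero.

**Corollary 2.** *Assume (A1)–(A4). The conclusions of Theorem 1 hold in each of the following cases.*

*(a) The data are finitely dependent.*

*(b) Condition (L) holds and the criterion is of jump type.*

*(c) Conditions (D) and (Var) hold, and $nh\ge(\log n)^{3+\eta}$ for some $\eta>0$.*

Parts (a) and (b) give the printed theorem for these cases with no added condition, however slowly $nh\to\infty$. The printed theorem cannot be proved in all the remaining cases, because it is false.

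**Proposition 3.** *There are two examples that satisfy every hypothesis of [SO, Theorem 1], in which $Z$ has a unique maximizer and (1) fails. The first also satisfies (Mix). The second also satisfies (Var) and has $nh\asymp(\log n)^3$.*

So neither new condition can be dropped, and the exponent $3$ in (c) is sharp.

### 1.3 Earlier proofs, and what is new

Kim and Pollard [KP] proved the cube root limit theorem for independent data and a fixed criterion, using maximal inequalities for manageable classes. A bracketing version is in [VW, §3.2]. Cattaneo, Jansson and Nagasawa [CJN] treat criteria that vary with $n$, for independent data and again under manageability.

The only argument I know in the present setting is that of [SO]. It applies the bracketing inequality of Doukhan, Massart and Rio [DMR] twice, and uses Rio's central limit theorem for mixing arrays [R] and an argmax continuous mapping theorem. The standard proofs of bracketing inequalities rest on adaptive truncation, even for independent data [O, P].

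The argument of [SO] also has a gap. The proofs of its Lemmas M and M′ bound the mixing norm of [DMR] by a constant times the $L_2$ norm. This requires $\sup_{0<x\le1}x^{-1}\int_0^x\beta^{-1}(u)\,du<\infty$, which holds only for finitely dependent data.

The new step here is Lemma 5. Locating a maximizer requires only *upper* bounds on suprema. A chain of decreasing upper envelopes has nonpositive links, and upper tails of sums of nonpositive variables are controlled by second moments alone. The last fact is known (see Maurer [Ma]), but I have not seen it used to remove truncation from bracketing. The corrected statement and the counterexamples are also new, to my knowledge.

The other devices are classical: Bernstein's blocks, their comparison with independent blocks [Y], and the shell and argmax arguments of [KP] and [VW, §3.2]. All are carried out below. Beyond elementary inequalities, the proof of Theorem 1 uses only Lindeberg's theorem for independent variables, the Cramér–Wold device, Kolmogorov's continuity criterion and the portmanteau theorem.

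## 2. Proof of Theorem 1

### Step 0. Notation

Let $|\cdot|$ be the maximum norm on $\mathbb R^d$; this changes only constants. Put
$$\psi_s=\frac{g_{n,s}}{\sqrt n}=\frac hr\,(f_{n,\theta_0+s/r}-f_{n,\theta_0}),\qquad M_n(s)=\sum_{t=1}^n\psi_s(z_t),\qquad \mu_n(s)=EM_n(s).$$
Then $\psi_0=0$. By (A3), $\hat s=r(\hat\theta-\theta_0)$ maximizes $M_n$ up to $o_p(1)$. By (A1), $\mu_n(s)\to s^\top Vs/2$ uniformly on bounded sets.

By (A1), (A2) and (Var), there are $c,\delta>0$ such that the following hold on $\{|s|\le\delta r\}$:
$$|\psi_s|\le C/r,\qquad\text{and}\qquad \mu_n(s)\le-c|s|^2\ \text{ if }|s|\ge1;\tag{3}$$
$$nP\Big(\sup_{s\in A}\psi_s-\inf_{s\in A}\psi_s\Big)^2\le C\operatorname{diam}A\quad\text{for every cube }A;\tag{4}$$
$$n\operatorname{Var}\sum_{t=1}^m(\psi_s-\psi_{s'})(z_t)\le Cm|s-s'|\quad\text{for }m\le n.\tag{5}$$
Taking $|s|=\delta r$ in (3) gives $c\delta^2r^2\le Cn/r$, so $r^3=O(n)$.

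A *block* is the vector of observations in a subinterval of $\{1,\dots,n\}$. Suppose that some blocks are separated by gaps of length at least $q$. Splitting off one block at a time and using the definition of $\beta_q$, we obtain:

**(Ind)** The joint law of the blocks is within $n\beta_q=o(1)$, in total variation, of the product of their laws.

### Step 1. The maximal inequality

Fix disjoint intervals $I_1,I_2,\dots\subseteq\{1,\dots,n\}$ of length at most $q$. In this step the corresponding blocks are taken to be **independent**, each with its original law. Write
$$S\phi=\sum_iX_i(\phi),\qquad X_i(\phi)=\sum_{t\in I_i}\big(\phi(z_t)-P\phi\big).$$
The Cauchy–Schwarz inequality within each block gives
$$\operatorname{Var}S\phi\le qnP\phi^2.\tag{6}$$

**Lemma 4.** *Let $a>0$. Suppose that each of $N$ functions $\phi$ satisfies $\operatorname{Var}S\phi\le a^2$ and $X_i(\phi)\le a$ for all $i$. Then $E\max_\phi S\phi\le a(1+\log N)$.*

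*Proof.* Since $e^x\le1+x+x^2$ for all $x\le1$, independence gives $Ee^{S\phi/a}\le\exp(\operatorname{Var}S\phi/a^2)\le e$. By Jensen's inequality, $\exp(E\max_\phi S\phi/a)\le Ne$. ∎

Note that no lower bound on $X_i(\phi)$ is needed.

For $0<R\le\delta r$, divide $K_R=[-R,R)^d$ into $2^{jd}$ equal half-open cubes. Let $\pi_js$ be the centre of the cube containing $s$. In particular $\pi_0s=0$.

**Lemma 5.** *With $C$ independent of $n$, $R$ and $k\ge0$,*
$$E\sup_{s\in K_R}S(\psi_s-\psi_{\pi_ks})\le C(k+1)\big(\sqrt{R2^{-k}}+\tau_n\big).$$

*Proof.* Put $\sigma_j=\sqrt{R2^{-j}}$ and $J=k+\lceil2\log_2q\rceil$. For $s\in K_R$ define the upper envelopes
$$u_j=\sup\{\psi_{s'}:s'\in K_R,\ \pi_js'=\pi_js\}.$$
The cubes are nested, so $u_j\ge u_{j+1}\ge\psi_s$. For any $\ell>J$,
$$\psi_s-\psi_{\pi_ks}=\sum_{j=k}^{J-1}(\psi_{\pi_{j+1}s}-\psi_{\pi_js})+(u_J-\psi_{\pi_Js})+\sum_{j=J}^{\ell-1}(u_{j+1}-u_j)+(\psi_s-u_\ell).$$
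Call the last term the remainder and the other terms links. The link $u_J-\psi_{\pi_Js}$ has index $J$.

As $s$ varies, a link $\phi$ of index $j$ runs over at most $2^{(j+1)d}$ functions. By (4) it satisfies $nP\phi^2\le C\sigma_j^2$. Lemma 4 applies with the following values of $a$.

* For $\phi=\psi_{\pi_{j+1}s}-\psi_{\pi_js}$, take $a=C(\sigma_j+q/r)$, by (5) and (3).
* For $\phi=u_J-\psi_{\pi_Js}$, take $a=C(\sqrt q\,\sigma_J+q/r)$, by (6) and (3).
* For $\phi=u_{j+1}-u_j$, take $a=C\sqrt q\,\sigma_j$. The variance bound is (6). **Because $\phi\le0$**, we also have
$$X_i(\phi)\le|I_i|\,P|\phi|\le\sqrt{qnP\phi^2}\le C\sqrt q\,\sigma_j .$$

The remainder is nonpositive too, so $S(\psi_s-u_\ell)\le nP|\psi_s-u_\ell|\le C\sqrt n\,\sigma_\ell$. This tends to $0$ as $\ell\to\infty$ with $n$ fixed. The expectation in the lemma is therefore at most
$$C\sum_{j=k}^J(j+1)\Big(\sigma_j+\frac qr\Big)+C\sqrt q\sum_{j\ge J}(j+1)\sigma_j .$$
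To finish, use $\sum_{j\ge i}(j+1)\sigma_j\le C(i+1)\sigma_i$, together with $\sigma_J\le\sigma_k/q$ and $J-k+1\le C\log(2q)$. ∎

### Step 2. Tightness and reduction to a grid

Cut $\{1,\dots,n\}$ into consecutive intervals of length $q$, the last possibly shorter. Then
$$M_n(s)-\mu_n(s)=S_1\psi_s+S_2\psi_s,$$
where $S_1$ and $S_2$ are the centred sums over the odd and the even intervals. By (Ind), the probability of an event involving only one $S_\nu$ may be computed as if its blocks were independent, with error $o(1)$. The supremum in Lemma 5 is nonnegative, so Markov's inequality applies to it.

By (A3), with probability tending to one, $|\hat s|\le\delta r/2$ and $M_n(\hat s)\ge-c/2$. If also $2^j\le|\hat s|<2^{j+1}$ with $j\ge0$, then (3) forces $S_\nu\psi_{\hat s}\ge c4^{j-1}$ for $\nu=1$ or $\nu=2$. For $i\ge0$ consider the event
$$\Big\{\sup_{s\in K_{2^{j+1}}}S_\nu\psi_s\ge c4^{j-1}\ \text{ for some }j\ge i\text{ with }2^{j+1}\le\delta r\Big\}.$$
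By Lemma 5 with $k=0$, its probability is at most $C\sum_{j\ge i}4^{-j}(2^{j/2}+\tau_n)+o(1)$. Hence
$$\limsup_n\Pr\{|\hat s|\ge2^i\}\le C2^{-3i/2}.\tag{7}$$

Now fix $R$ and put $\Delta_{n,k}=\sup_{s\in K_R}\big(M_n(s)-M_n(\pi_ks)\big)$. Lemma 5, and the uniform convergence of $\mu_n$ to a continuous function, give
$$\lim_{k\to\infty}\limsup_n\Pr\{\Delta_{n,k}>\eta\}=0\qquad\text{for every }\eta>0.\tag{8}$$

### Step 3. Finite-dimensional limits

Fix a finite combination $\phi=\sum_ic_i\psi_{s_i}$, and put
$$\gamma_t=n\operatorname{Cov}(\phi(z_0),\phi(z_t)),\qquad v=\sum_{i,j}c_ic_jH(s_i,s_j).$$
By the definition of $\beta_t$,
$$|\operatorname{Cov}(\phi(z_0),\phi(z_t))|\le2\|\phi\|_\infty^2\beta_t\qquad(t\ge1).\tag{9}$$
So (3) and (Mix) give $\sum_{|t|>q}|\gamma_t|\to0$. Then (A4) gives $\sum_{|t|\le q}\gamma_t\to v$. By (5),
$$v_m:=n\operatorname{Var}\sum_{t=1}^m\phi(z_t)=\sum_t(m-|t|)_+\gamma_t\le Cm .$$

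Take $p=\lceil\sqrt{qr}\,\rceil$, so that $q/p\to0$, $p/r\to0$ and $p/n\to0$. In $v_p-v_q$, the coefficient of $\gamma_t$ equals $p-q$ for $|t|\le q$ and lies in $[0,p-q]$ otherwise. Thus $v_p-v_q=(p-q)(v+o(1))$, and so $v_p/p\to v$.

Cut $\{1,\dots,n\}$ into $N=\lfloor n/(p+q)\rfloor$ pairs of intervals, of lengths $p$ and $q$, and a leftover interval. This splits $\sum_{t\le n}(\phi(z_t)-P\phi)$ into three parts.

* The leftover part has variance at most $C(p+q)/n\to0$.
* The short blocks may be taken independent, by (Ind). Their sum then has variance $Nv_q/n\le Cq/p\to0$.
* The long blocks may also be taken independent. Their centred sums are bounded by $Cp/r\to0$ and have total variance $Nv_p/n\to v$.

The first two parts are $o_p(1)$, and the third converges in law to $N(0,v)$ by Lindeberg's theorem. By the Cramér–Wold device, the finite-dimensional laws of $M_n$ converge to those of a Gaussian process $Z$ with mean $s^\top Vs/2$ and covariance $H$.

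For $\phi=\psi_s-\psi_{s'}$, (5) gives $\operatorname{Var}(Z(s)-Z(s'))=\lim v_p/p\le C|s-s'|$. Since $Z$ is Gaussian, Kolmogorov's criterion provides a continuous version.

### Step 4. The maximizer

Let $A\subset K_R$ be compact and $T\subset\mathbb Q^d$ finite, both nonempty. If $\hat s\in A$, then
$$\max_TM_n-o_p(1)\le M_n(\hat s)\le\max_{\pi_kA}M_n+\Delta_{n,k}.$$
The set $\pi_kA$ is finite. Step 3 and the portmanteau theorem therefore give, for $\eta>0$,
$$\limsup_n\Pr\{\hat s\in A\}\le\Pr\Big\{\max_{\pi_kA}Z\ge\max_TZ-2\eta\Big\}+\limsup_n\Pr\{\Delta_{n,k}>\eta\}.$$
Let $k\to\infty$, using (8) and the continuity of $Z$. Then let $\eta\downarrow0$ and $T\uparrow\mathbb Q^d$. This yields
$$\limsup_n\Pr\{\hat s\in A\}\le\Pr\Big\{\max_AZ=\sup_{\mathbb R^d}Z\Big\}.$$

For closed $F$, take $A=F\cap\{|s|\le2^i\}$, add the bound (7), and let $i\to\infty$. This proves (2). The choice $F=\mathbb R^d$ shows that a maximizer exists almost surely. If it is unique, (2) is the portmanteau criterion for (1). ∎

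## 3. Proof of Corollary 2

**(a)** Take a constant $q$ with $\beta_q=0$. Then (Mix) holds because $r\to\infty$. Covariances at lags $q$ or more vanish, so the variance of a sum of $m$ consecutive terms $\phi(z_t)$ is at most $2qmP\phi^2$. Hence (A2) gives (Var).

**(b)** We show that the data must be finitely dependent, so that (a) applies. Suppose they are not. Then $\beta^{-1}(u)\to\infty$ as $u\downarrow0$.

Take $s$ as in the definition of jump type. Since $Pg_{n,s}=\mu_n(s)/\sqrt n\to0$, we have $Q_{n,s}(u)\to0$ for each $u\in(0,1)$. Both $Q_{n,s}$ and $\beta^{-1}$ are nonincreasing, so (L) gives
$$\operatorname{Var}g_{n,s}=\int_0^1Q_{n,s}^2\le\frac{C}{\beta^{-1}(u)}+Q_{n,s}(u)^2 .$$
Let $n\to\infty$ and then $u\downarrow0$. We get $g_{n,s}\to0$ in $L_2(P)$, a contradiction.

**(c)** Condition (Mix) holds with $q=\lceil C\log n\rceil$ for a large enough $C$. ∎

**Remark.** The proof of (b) shows that, for jump criteria, (L) excludes all data that are not finitely dependent. Part (c) covers such time series, and (Var) is easy to check.

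Write $\phi=f_{n,\theta}-f_{n,\theta'}$ and $\varepsilon=|\theta-\theta'|$. Suppose that $|\operatorname{Cov}(\phi(z_0),\phi(z_t))|\le C\varepsilon^2$ for all $t\ge1$. This holds, for instance, if $\int|\phi(z)|\,dz\le C\varepsilon$ and the densities of $z_0$ and of the pairs $(z_0,z_t)$ are uniformly bounded. By (9), the covariance is also at most $C\beta_t/h^2$. The geometric mean of the two bounds is $C\varepsilon\sqrt{\beta_t}/h$, which is summable under (D). With (A2) for lag zero, this gives (Var).

## 4. Proof of Proposition 3

This section is not needed for the results above. Both examples use the same data and the same form of criterion.

**The data.** Let $\omega_t,\xi_t,y_t$, $t\in\mathbb Z$, be independent fair signs. Divide $\mathbb Z$ into runs, starting a new run at each $t$ with $\omega_t=1$. Let $\Lambda_t$ be the length of the run containing $t$, and let $x_t$ be the value of $\xi$ at the start of that run. The sequence $z_t=(\Lambda_t,x_t,y_t)$ is stationary.

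Forcing a run to start at $k+1$ makes $(z_t)_{t\le0}$ and $(z_t)_{t\ge2k}$ independent. It changes neither of them if runs already start in both $[1,k]$ and $[k+1,2k]$. Hence $\beta_{2k}\le4\cdot2^{-k}$. So (D) holds, and $\beta^{-1}(u)\le C\log(e/u)$.

For $m\ge1$ put
$$p_m=\Pr\{\Lambda_0=m\}=m2^{-m-1},\qquad w(z)=p_m^{-1/2}\,x\,\mathbf 1\{\Lambda=m\}.$$
The sequence $w(z_t)$ is centred and independent of $(y_t)$. Its autocovariances are $(1-|t|/m)_+$, which sum to $m$. Write
$$Y_n=n^{-1/2}\sum_{t=1}^ny_t=O_p(1),\qquad W_n=n^{-1/2}\sum_{t=1}^nw(z_t)=O_p(\sqrt m).$$

**The criteria.** Let $\Theta=[-1,1]$ and $\theta_0=0$. Let $\hat\theta$ be the smallest maximizer of $\mathbb P_nf_{n,\theta}$, where
$$f_{n,\theta}=-\theta^2/2+h^{-1/2}\theta y+(hr)^{-1/2}G_n(r\theta).$$
We choose $h$, $m=m_n$ and $G_n$ in one of two ways.

*Example A.* Take $h=1$, $a_n=m^{1/5}$ and
$$G_n(s)=y\arctan s+(1-|s-a_n|)_+\,w .$$
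For fixed $m$ the sequence $w(z_t)$ is bounded and finitely dependent, so the classical central limit theorem for such sequences gives $W_n/\sqrt m\xrightarrow{d}N(0,1)$. Let $m_n\to\infty$ slowly enough that this convergence persists and $rp_m\ge1/4$. In particular $m=O(\log n)$.

*Example B.* Take $m=\lceil\log_2n\rceil$ and $h=m^3/n$, so that $r=m$, and let
$$G_n(s)=m^{-1/2}\,w\arctan s .$$

**The hypotheses of [SO] hold.**

* We have $Pf_{n,\theta}=-\theta^2/2$. The term of $hf_{n,\theta}$ involving $w$ is bounded by $(rp_m)^{-1/2}\le2$ in A, and by $\frac\pi2(2^{m+1}/n)^{1/2}\le\pi$ in B. The other terms are clearly bounded. This gives (A1).

* We have $|G_n(s)-G_n(s')|\le C\min(1,|s-s'|)(1+|w|)$. So the left side of (A2) is at most $C\varepsilon^2+Cr^{-1}\min(1,r\varepsilon)^2\le C\varepsilon$.

* We have $\sup_\theta|\mathbb P_nf_{n,\theta}+\theta^2/2|=O_p(r^{-3/2}+r^{-2}\sqrt m)=o_p(1)$. This gives (A3).

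* For $\theta\ge\theta'$ we have $h^{1/2}P[y(f_{n,\theta}-f_{n,\theta'})]\ge\theta-\theta'$. By the Cauchy–Schwarz inequality, (M) holds.

* We have $g_{n,s}-Pg_{n,s}=r^{-1/2}sy+G_n(s)$. In A, for fixed $s$, the term in $w$ vanishes for large $n$, so (L) holds. In B, the integral in (L) is at most
$$C+\frac{C}{mp_m}\int_0^{p_m}\log(e/u)\,du\le C.$$

* The same formula for $g_{n,s}-Pg_{n,s}$ gives (A4) in both examples, with $H(s,s')=\arctan s\,\arctan s'$.

Thus $Z(s)=-s^2/2+\zeta\arctan s$ with $\zeta$ standard normal. Its unique maximizer solves $s+s^3=\zeta$, and so has no atoms.

**Failure in Example A.** Condition (Mix) holds, by (D) and $h=1$. Here
$$M_n(s)=-s^2/2+(r^{-1/2}s+\arctan s)Y_n+(1-|s-a_n|)_+W_n .$$
For $s\le a_n-1$ we have $M_n(s)\le-s^2/2+2|sY_n|\le2Y_n^2=O_p(1)$. On the other hand $M_n(a_n)=W_n+O_p(m^{2/5})$, so $M_n(a_n)/\sqrt m\xrightarrow{d}N(0,1)$. Therefore
$$\liminf_n\Pr\{r\hat\theta>a_n-1\}\ge\tfrac12 .$$
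Since $a_n\to\infty$, the sequence $r\hat\theta$ is not even tight.

**Failure in Example B.** Condition (Var) holds, because the autocovariances of $m^{-1/2}w(z_t)$ are nonnegative and sum to $1$, and $|\arctan s-\arctan s'|^2\le\pi|s-s'|$.

The probability that some run of length $m$ meets $\{1,\dots,n\}$ is at most $(n+m)2^{-m-1}\le\frac12+o(1)$. If none does, then $M_n(s)=-s^2/2+r^{-1/2}sY_n$, and so $|r\hat\theta|\le r^{-1/2}|Y_n|=o_p(1)$. Any weak limit of $r\hat\theta$ thus has mass at least $\frac12$ at zero, which contradicts (1). ∎
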